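\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rd}{{\rm d}}
\newcommand{\bx}{{\bf x}}
\newcommand{\ph}{\varphi}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fh}{{\mathfrak h}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\title{Mean Field Dynamics of Boson Stars\\ by the Exchange of One Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elgart and Schlein proved that a condensate of $N$ bosons with
relativistic kinetic energy and mean field Coulomb interaction
follows the relativistic Hartree equation as $N\to\infty$. We give a
short, self-contained proof of their theorem, for all $H^1$ data and
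all coupling constants $\lambda>-4/\pi$, with convergence in trace
norm. We add one particle, which evolves by the Hartree equation, and
show that exchanging it with one of the others changes the wave
function by $O(N^{-1/2})$. The main estimate is a law of large
numbers, which follows from one application of the Schwarz
inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

A boson star is modelled by $N$ identical particles with relativistic
kinetic energy and weak Coulomb pair forces. Its states are the unit
vectors of $L^2_s(\bR^{3N})$, the space of permutation symmetric
$L^2$ functions. In suitable units its Hamiltonian is
\begin{equation}\label{eq:ham}
H_N=\sum_{j=1}^N T_j+\frac{\lambda}{N}\sum_{1\le i<j\le N}V(x_i-x_j),
\qquad T=(1-\Delta)^{1/2},\quad V(x)=\frac1{|x|}\,.
\end{equation}
We assume throughout that $\lambda>-4/\pi$. This allows any
repulsion, and as much attraction as Kato's inequality can control.
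The ground state energy in the attractive case was studied in
\cite{LY}.

We start from a condensate $\psi_N=\ph^{\otimes N}$ and let
$\psi_{N,t}=e^{-iH_Nt}\psi_N$. The $k$-particle marginal
$\gamma^{(k)}_{N,t}$ is the partial trace of
$|\psi_{N,t}\rangle\langle\psi_{N,t}|$ over $x_{k+1},\dots,x_N$.
Elgart and Schlein \cite[Theorem 3.1]{ES} proved that, for every
normalized $\ph\in H^1(\bR^3)$ and all fixed $k$ and $t$,
\begin{equation}\label{eq:limit}
\gamma^{(k)}_{N,t}\to|\ph_t\rangle\langle\ph_t|^{\otimes k}
\qquad\text{as }N\to\infty
\end{equation}
in the weak* topology of the trace class. Here $\ph_t$ solves the
relativistic Hartree equation
\begin{equation}\label{eq:hartree}
i\partial_t\ph_t=T\ph_t+\lambda\,(V*|\ph_t|^2)\,\ph_t,\qquad\ph_0=\ph\,.
\end{equation}
Our purpose is to give an elementary proof of (\ref{eq:limit}).

\bigskip

For non-relativistic bosons, limits of this kind go back to
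\cite{Hepp,GV,Sp}, and the Coulomb case was settled in \cite{EY}.
The proof in \cite{ES}, like the one in \cite{EY}, rests on
compactness and on uniqueness for the infinite BBGKY hierarchy. It
needs two cutoffs and bounds on all powers of a regularized
Hamiltonian. The Fock space method of \cite{RS} was applied to boson
stars in \cite{MS} and in \cite{Lee}, where the optimal rate $N^{-1}$
is obtained for $k=1$. There are also approaches to the mean field
limit through Wigner measures \cite{Li} and, for mixed states,
through relative entropy \cite{GLW}.

The simplest proof of (\ref{eq:limit}) known to us, and the one
closest to ours, is by the counting method of Pickl \cite{P}. Knowles
and Pickl \cite{KP} applied it to boson stars with $\ph\in H^s$,
$s>1$, using the well-posedness theory of Lenzmann \cite{L}. See
\cite{AHH,Ho} for rougher data and stronger norms, \cite{BG} for a
reformulation, and \cite{BDFGL,LW} for recent applications. With
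$p=|\ph_t\rangle\langle\ph_t|$ and $q=1-p$, the method proves a
Gronwall inequality for $\alpha_t=(\psi_{N,t},q_1\psi_{N,t})$. One
inserts $1=p+q$ for two particles on both sides of the interaction,
and estimates three types of terms separately. The pair term
$p_1p_2V(x_1-x_2)q_1q_2$ has both small factors on the same side, and
needs a further symmetrization argument. In \cite{P} this is carried
out with the powers $\pm1/2$ of the counting operator
$N^{-1}\sum_jq_j$. Finally, the bound on $\alpha_t$ is converted into
bounds on the marginals.

\bigskip

We now describe our argument. We add a particle $x_0$ in the state
$\ph_t$, and ask how well it can be distinguished from the others.
That is, we set
\[
\Phi_t=\ph_t\otimes\psi_{N,t},\qquad\delta_t=\|\Phi_t-\tau\Phi_t\|,
\]
where $\tau$ exchanges $x_0$ and $x_1$. Initially $\delta_0=0$. The
function $\Phi_t$ solves a permutation symmetric $(N+1)$-body
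Schr\"odinger equation up to an error $R_t$, which comes from the
difference between the true potential and the mean field potential at
$x_0$. Only this error can break the symmetry, so $\delta_t$ grows at
most at the rate $2\|R_t\|$. Conversely, $x_0$ is independent of the
other particles. If $\delta_t$ is small, the same is nearly true of
$x_1$, and the usual variance computation for the law of large
numbers gives $\|R_t\|\le C_t(\delta_t+N^{-1/2})$. The two bounds
together yield $\delta_t=O(N^{-1/2})$, and a partial trace then gives
(\ref{eq:limit}).

Several ingredients are borrowed. One has $\delta_t^2=2\alpha_t$, so
the quantity we control is Pickl's. The plan of closing a Gronwall
inequality for it, and of letting $\ph_t$ absorb the singularity
through Hardy's inequality, comes from \cite{P,KP}. The uniform bound
in (\ref{eq:xi}) is the hypothesis used in \cite{LW}. Adding a
particle is the idea of the cavity method \cite{MPV}, and computing a
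variance by an exchange is in the spirit of Stein's exchangeable
pairs; see \cite{C}. What is new, to our knowledge, is the derivation
of the Gronwall inequality. Once $\alpha_t$ is written as an
asymmetry, there is no need for the decomposition by $p$ and $q$, the
counting operator, or a separate treatment of the pair term. There is
one error term, and it is estimated by comparing two probability
densities. The resulting rate of convergence is not new.

\bigskip

Section \ref{sec:ext} defines the system with $N+1$ particles.
Section \ref{sec:main} states the theorem and deduces it from the two
bounds above, which are proved in Sections \ref{sec:sym} and
\ref{sec:lln}. The global solvability of (\ref{eq:hartree}), which is
quoted from \cite{L} in both \cite{ES} and \cite{KP}, is proved in
Section \ref{sec:techn}. Apart from standard functional analysis, we
use only the inequalities of Hardy and Kato and, in the last section,
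those of Sobolev and Hardy--Littlewood--Sobolev.

\bigskip

\emph{Notations.} We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the
norm and the scalar product of $L^2$, the latter being linear in its
second argument, and $\|\cdot\|_r$ for the norm of $L^r(\bR^3)$. We
set $\bx=(x_1,\dots,x_N)$ and $\|f\|_{H^s}=\|T^sf\|$. The operator
$T_j$ is $T$ acting on $x_j$.

\section{The System with an Additional Particle}\label{sec:ext}

The inequalities of Hardy and Kato (see \cite[Section V.5.4]{K} and
\cite{He}) state that, for all $y\in\bR^3$,
\begin{align}
\|V(\cdot-y)f\|&\le2\,\|\nabla f\|, & f&\in H^1(\bR^3),\label{eq:hardy}\\
\int\rd x\,V(x-y)|f(x)|^2&\le\frac\pi2\,\|T^{1/2}f\|^2,
& f&\in H^{1/2}(\bR^3).\label{eq:kato}
\end{align}
Along with $H_N$ we consider the Hamiltonian of the particles
$x_0,\dots,x_N$ with the same coupling $\lambda/N$,
\begin{equation}\label{eq:hamplus}
H_N^+=\sum_{j=0}^NT_j+\frac\lambda N\sum_{0\le i<j\le N}V(x_i-x_j)
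=T_0+H_N+\frac\lambda N\sum_{j=1}^NV(x_0-x_j)\,.
\end{equation}
By (\ref{eq:kato}), $V(x_i-x_j)\le\frac\pi4(T_i+T_j)$. In both
systems each particle belongs to at most $N$ pairs, so that
$0\le N^{-1}\sum_{i<j}V(x_i-x_j)\le\frac\pi4\sum_jT_j$. For
$\lambda>-4/\pi$, the quadratic forms (\ref{eq:ham}) and
(\ref{eq:hamplus}) are therefore comparable to the kinetic energy,
and hence closed on $H^{1/2}$. They define self-adjoint operators on
$L^2(\bR^{3N})$ and $L^2(\bR^{3N+3})$ which commute with all
permutations. By (\ref{eq:hardy}), $H^1(\bR^{3N})\subset D(H_N)$.
Thus $H_N$ is the Friedrichs extension of the operator (\ref{eq:ham})
on $H^1(\bR^{3N})$, and coincides with it whenever the latter is
self-adjoint.

Given unit vectors $\ph\in H^1(\bR^3)$ and $\psi\in L^2_s(\bR^{3N})$,
we put
\[
\Phi(x_0,\bx)=\ph(x_0)\,\psi(x_1,x_2,\dots,x_N),\qquad
\tau\Phi(x_0,\bx)=\ph(x_1)\,\psi(x_0,x_2,\dots,x_N).
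\]
We define the \emph{asymmetry} $\delta$ and the \emph{error} $R$ of
the pair $\ph,\psi$ by
\begin{equation}\label{eq:def}
\delta=\|\Phi-\tau\Phi\|,\qquad
R=\lambda\Big(\frac1N\sum_{j=1}^NV(x_0-x_j)-(V*|\ph|^2)(x_0)\Big)\Phi\,.
\end{equation}
Note that $R\in L^2$, by (\ref{eq:hardy}) and (\ref{eq:kato}). For
the pair $\ph_t,\psi_{N,t}$ we write $\Phi_t$, $\delta_t$ and $R_t$.

\section{Main Result}\label{sec:main}

We state the theorem with an explicit error bound, and deduce it from
the results of the next three sections.

\begin{theorem}\label{thm:main}
Let $\lambda>-4/\pi$, and let $\ph\in H^1(\bR^3)$ with $\|\ph\|=1$.
Let $\gamma^{(k)}_{N,t}$ be the marginals of
$\psi_{N,t}=e^{-iH_Nt}\ph^{\otimes N}$, and let $\ph_t$ be the
solution of (\ref{eq:hartree}). Then
$M(t)=\big|\int_0^t\rd s\,\|\nabla\ph_s\|\big|$ is finite for all
$t\in\bR$, and for $1\le k\le N$
\begin{equation}\label{eq:main}
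\tr\Big|\gamma^{(k)}_{N,t}-|\ph_t\rangle\langle\ph_t|^{\otimes k}\Big|
\le\frac{2k}{\sqrt N}\;e^{20|\lambda|M(t)}\,.
\end{equation}
In particular, for all fixed $k\ge1$ and $t\in\bR$, the convergence
(\ref{eq:limit}) holds in trace norm, and hence in the weak*
topology.
\end{theorem}

\emph{Remarks.}
\begin{itemize}
\item[i)] The initial state need not factorize. For any normalized
symmetric $\psi_N\in D(H_N)$, the proof gives (\ref{eq:main}) with
$N^{-1/2}$ replaced by $(\delta_0^2+N^{-1})^{1/2}$, where
\[
\delta_0^2=2-2(\Phi_0,\tau\Phi_0)=2-2(\ph,\gamma^{(1)}_{N,0}\,\ph)\,.
\]
By density this extends to all unit vectors of $L_s^2(\bR^{3N})$.
Hence (\ref{eq:limit}) holds for all $k$ and $t$ as soon as it holds
for $k=1$ and $t=0$.
\item[ii)] The proof is unchanged if each particle carries an index
$n\in\bN$ on which the Hamiltonian does not act. Taking
$\ph(x,n)=f_n(x)$ and tracing out the indices, one obtains the result
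for mixed initial states $\gamma^{\otimes N}$, where
$\gamma=\sum_n|f_n\rangle\langle f_n|$ has trace one and
$\sum_n\|f_n\|_{H^1}^2<\infty$. This purification argument is taken
from \cite{LW}.
\end{itemize}

\begin{proof}
\emph{Step 1. The two evolutions.} By Lemma \ref{lm:hartree},
equation (\ref{eq:hartree}) has a unique solution in
$C(\bR,H^1)\cap C^1(\bR,L^2)$, and $\|\ph_t\|=1$. In particular
$M(t)<\infty$. Moreover $\ph^{\otimes N}\in H^1(\bR^{3N})\subset
D(H_N)$, and $\psi_{N,t}$ is normalized and symmetric for all $t$.

\medskip

\emph{Step 2. The asymmetry stays small.} Let
$K_t=4|\lambda|\,\|\nabla\ph_t\|$. Propositions \ref{prop:sym} and
\ref{prop:lln} give, in this order, the first two inequalities in
\[
\Big|\frac{\rd}{\rd t}\,\delta_t^2\Big|\le4\,\delta_t\,\|R_t\|
\le4K_t\,\delta_t\,\big(2\delta_t+N^{-1/2}\big)
\le10K_t\,\big(\delta_t^2+N^{-1}\big)\,.
\]
By Gronwall's lemma,
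\begin{equation}\label{eq:gron}
\delta_t\le\big(\delta_0^2+N^{-1}\big)^{1/2}\,e^{20|\lambda|M(t)}\,.
\end{equation}
Here $\delta_0=0$, because $\Phi_0=\ph^{\otimes(N+1)}$.

\medskip

\emph{Step 3. Convergence of the marginals.} The operator
\[
|\Phi_t\rangle\langle\Phi_t|-|\tau\Phi_t\rangle\langle\tau\Phi_t|
=|\Phi_t-\tau\Phi_t\rangle\langle\Phi_t|
+|\tau\Phi_t\rangle\langle\Phi_t-\tau\Phi_t|
\]
has trace norm at most $2\delta_t$. We take the partial trace over
$x_0,x_{k+1},\dots,x_N$, which does not increase the trace norm. With
$\gamma^{(0)}_{N,t}=1$, this gives
\[
\tr\Big|\gamma^{(k)}_{N,t}
-|\ph_t\rangle\langle\ph_t|\otimes\gamma^{(k-1)}_{N,t}\Big|\le2\delta_t\,.
\]
By induction on $k$, the left side of (\ref{eq:main}) is at most
$2k\delta_t$. The theorem now follows from (\ref{eq:gron}).
\end{proof}

\section{Propagation of the Symmetry}\label{sec:sym}

We first show that the asymmetry can only be produced by the error.

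\begin{proposition}\label{prop:sym}
Let $\ph_t\in C(\bR,H^1)\cap C^1(\bR,L^2)$ be a normalized solution
of (\ref{eq:hartree}). Let $\psi_{N,t}=e^{-iH_Nt}\psi_N$, where
$\psi_N\in D(H_N)$ is normalized and symmetric. Then $\delta_t^2$ is
continuously differentiable, and
\[
\Big|\frac{\rd}{\rd t}\,\delta_t^2\Big|\le4\,\delta_t\,\|R_t\|\,.
\]
\end{proposition}

\begin{proof}
The function $\Phi_t=\ph_t\otimes\psi_{N,t}$ is continuously
differentiable in $L^2$. It belongs to $H^{1/2}$ and to the operator
domain of each of the three terms on the right of (\ref{eq:hamplus});
for the last term this follows from (\ref{eq:hardy}) in the variable
$x_0$. Hence $\Phi_t\in D(H_N^+)$, and $H_N^+\Phi_t$ can be computed
term by term. By (\ref{eq:hartree}) and (\ref{eq:def}),
\[
i\partial_t\Phi_t=\big(T_0+\lambda(V*|\ph_t|^2)(x_0)+H_N\big)\Phi_t
=H_N^+\Phi_t-R_t\,.
\]
Since $\tau$ commutes with $H_N^+$, the difference
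$\Theta_t=\Phi_t-\tau\Phi_t$ satisfies
$i\partial_t\Theta_t=H_N^+\Theta_t-(R_t-\tau R_t)$. As
$(\Theta_t,H_N^+\Theta_t)$ is real, we find
\[
\Big|\frac{\rd}{\rd t}\|\Theta_t\|^2\Big|
=2\,\big|{\rm Im}\,(\Theta_t,R_t-\tau R_t)\big|
\le4\,\delta_t\,\|R_t\|\,.\qedhere
\]
\end{proof}

\section{A Law of Large Numbers}\label{sec:lln}

Next we bound the error by the asymmetry. The dynamics plays no role
here.

\begin{proposition}\label{prop:lln}
Let $\ph\in H^1(\bR^3)$ and $\psi\in L^2_s(\bR^{3N})$ be unit
vectors, and let $K=4|\lambda|\,\|\nabla\ph\|$. Then the quantities
(\ref{eq:def}) satisfy
\[
\|R\|\le K\big(2\delta+N^{-1/2}\big)\,.
\]
\end{proposition}

\begin{proof}
We may assume that $\lambda\neq0$, so that $K>0$. For $y\in\bR^3$,
define a vector in $\fh=L^2(\bR^3)$ by
\[
\xi(y)=\lambda V(\cdot-y)\,\ph-\lambda(V*|\ph|^2)\,\ph\,.
\]
The first term has norm at most $K/2$, by (\ref{eq:hardy}). The
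second is the average of the first with respect to
$|\ph(y)|^2\,\rd y$. Therefore
\begin{equation}\label{eq:xi}
\|\xi(y)\|_\fh\le K\quad\text{for all }y,\qquad
\int\rd y\,|\ph(y)|^2\,\xi(y)=0\,.
\end{equation}
Let $\bE$ be the expectation with respect to the probability density
$|\Phi|^2$ on $\bR^{3N+3}$, and consider the $\fh$-valued random
variables
\[
S=\frac1N\sum_{j=1}^N\xi(x_j),\qquad S'=\frac1N\sum_{j=2}^N\xi(x_j)\,.
\]
Since $R(\cdot,\bx)=\psi(\bx)S$, and since $\psi$ is symmetric,
\begin{equation}\label{eq:var}
\|R\|^2=\bE\,\|S\|_\fh^2=\bE\,(\xi(x_1),S)_\fh
\le\frac{K^2}N+\big|\bE\,(\xi(x_1),S')_\fh\big|\,.
\end{equation}
The vector $S'$ depends only on $x_2,\dots,x_N$. The integral of the
bounded function $(\xi(x_1),S')_\fh$ against
$|\tau\Phi|^2=|\ph(x_1)|^2\,|\psi(x_0,x_2,\dots,x_N)|^2$ therefore
vanishes, as we see by integrating first over $x_1$ and using
(\ref{eq:xi}). Subtracting this integral, we obtain
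\begin{align*}
\big|\bE\,(\xi(x_1),S')_\fh\big|
&=\Big|\int\rd x_0\,\rd\bx\;(\xi(x_1),S')_\fh\,
\big(|\Phi|^2-|\tau\Phi|^2\big)\Big|\\
&\le K\int\rd x_0\,\rd\bx\;\|S'\|_\fh\,\big(|\Phi|+|\tau\Phi|\big)\,
|\Phi-\tau\Phi|\\
&\le2K\delta\,\big(\bE\,\|S'\|_\fh^2\big)^{1/2}\,.
\end{align*}
The last step uses the Schwarz inequality and the invariance of
$\|S'\|_\fh$ under the exchange of $x_0$ and $x_1$. Since
$\|S'\|_\fh\le\|S\|_\fh+K/N$, the last factor is at most
$\|R\|+K/\sqrt N$. Thus (\ref{eq:var}) yields
\[
\|R\|^2-\frac{K^2}N\le2K\delta\,\Big(\|R\|+\frac K{\sqrt N}\Big)\,.
\]
Dividing by $\|R\|+K/\sqrt N$ proves the claim.
\end{proof}

\section{Global Solutions of the Hartree Equation}\label{sec:techn}

It remains to show that the solution $\ph_t$ in Theorem
\ref{thm:main} exists. This one-particle result is due to Lenzmann
\cite{L}, whose scheme we follow. In $H^1$ it requires neither a
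fractional Leibniz rule nor a regularization.

\begin{lemma}\label{lm:hartree}
Let $\lambda>-4/\pi$, and let $\ph\in H^1(\bR^3)$ with $\|\ph\|=1$.
Then (\ref{eq:hartree}) has a unique solution
$\ph_t\in C(\bR,H^1)\cap C^1(\bR,L^2)$. It satisfies $\|\ph_t\|=1$
and $\|\ph_t\|_{H^1}\le e^{C|t|}\|\ph\|_{H^1}$, where $C$ depends
only on $\lambda$ and $\|\ph\|_{H^{1/2}}$.
\end{lemma}

\begin{proof}
Write $U_u=\lambda V*|u|^2$. Since $|\nabla V|=V^2$, the Schwarz
inequality and (\ref{eq:hardy}) give
\[
\|V*(\overline fg)\|_\infty\le2\,\|f\|\,\|\nabla g\|,\qquad
\|\nabla V*(\overline fg)\|_\infty\le4\,\|\nabla f\|\,\|\nabla g\|\,.
\]
Hence the cubic map $u\mapsto U_uu$ is Lipschitz from bounded subsets
of $H^1$ into $H^1$. By the contraction principle, the integral form
of (\ref{eq:hartree}),
\begin{equation}\label{eq:duh}
\ph_t=e^{-iTt}\ph-i\int_0^t\rd s\,e^{-iT(t-s)}\,U_{\ph_s}\ph_s\,,
\end{equation}
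has a unique maximal solution in $C(I,H^1)$, and $I=\bR$ unless
$\|\ph_t\|_{H^1}$ diverges in finite time. Since $D(T)=H^1$, this
solution lies in $C^1(I,L^2)$ and satisfies (\ref{eq:hartree}).

The norm $\|\ph_t\|$ is conserved because $U_{\ph_t}$ is real. The
energy $\cE(u)=(u,Tu)+\frac12(u,U_uu)$ satisfies, for $u,v\in H^1$,
\[
\cE(u)-\cE(v)={\rm Re}\,\Big(u-v,\;\big(T+\tfrac12U_u+\tfrac12U_v\big)(u+v)\Big)\,.
\]
Taking difference quotients, we get
$\frac{\rd}{\rd t}\cE(\ph_t)=2\,{\rm Re}\,(\partial_t\ph_t,i\partial_t\ph_t)=0$.
By (\ref{eq:kato}), the ratio $\cE(u)/\|u\|^2_{H^{1/2}}$ lies between
$1$ and $1+\pi\lambda/4>0$ whenever $\|u\|=1$. It follows that
$\|\ph_t\|_{H^{1/2}}\le C\|\ph\|_{H^{1/2}}$ on $I$.

Finally we use the Hardy--Littlewood--Sobolev inequality
$\|V^2*f\|_6\le C\|f\|$ and the Sobolev inequalities
$\|u\|_3\le C\|u\|_{H^{1/2}}$ and $\|u\|_6\le C\|u\|_{H^1}$ (see
\cite{LL}). The first gives
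$\|\nabla U_u\|_6\le C\,\big\||u|^2\big\|\le C\|u\|_3\|u\|_6$.
Bounding $\|U_u\|_\infty$ by (\ref{eq:kato}), we find
\[
\|U_uu\|_{H^1}\le\|U_u\|_\infty\|u\|_{H^1}+\|\nabla U_u\|_6\|u\|_3
\le C\,\|u\|_{H^{1/2}}^2\,\|u\|_{H^1}\,.
\]
Inserting this into (\ref{eq:duh}) and applying Gronwall's lemma, we
obtain $\|\ph_t\|_{H^1}\le e^{C|t|}\|\ph\|_{H^1}$ on $I$. Hence
$I=\bR$.
\end{proof}

\end{document}
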